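\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\da}{\mathsf{a}}
\newcommand{\db}{\mathsf{b}}
\newcommand{\ut}{\underline{t}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Homogenisation of the $\phi^4_2$ equation:\\ rough coefficients and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

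\begin{document}
\maketitle

\begin{abstract}
We study the renormalised equation
$\partial_t u-\nabla\cdot A(t,x)\nabla u=-u^3+\xi$
on $\T$ for coefficients that are only bounded, measurable and uniformly elliptic. Its solutions converge along every sequence of coefficients for which the linear equation converges, jointly with the removal of the regularisation of the noise. For coefficients that are space-time periodic at scale $\eps$ and noise regularised at scale $\delta$, the mean error in $H^{-\alpha}$ is of order $(\eps+\delta)^{\alpha\wedge1}$, with a logarithmic correction at $\alpha=1$. This bound is uniform over $t\ge t_0>0$ and is optimal for every $\alpha>0$. A constant counterterm suffices as long as $\delta\ge\exp(-\eps^{-\nu})$ for a certain $\nu>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\xi$ be white noise on $\R\times\T$ and let $A$ be a uniformly elliptic matrix field. We are interested in how the solution of the equation formally written as
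\begin{equation}\label{eq:formal}
\partial_t u-\nabla\cdot A(t,x)\nabla u=-u^3+\infty\cdot u+\xi
\end{equation}
depends on $A$. Strong solutions were constructed by Da Prato and Debussche \cite{DD03} for constant $A$. For H\"older continuous $A$, Singh \cite{Sin25} showed that the counterterm can be taken proportional to $D=\det(A^s)^{-1/2}$, where $A^s$ is the symmetric part of $A$.

The homogenisation problem for \eqref{eq:formal} was solved by Hairer and Singh \cite{HS23}. They take $A_\eps(t,x)=A(t/\eps^2,x/\eps)$ with $A$ periodic and H\"older continuous, regularise the noise at scale $\delta$ with the heat kernel of $A_\eps$, and use a counterterm of the form
\begin{equation}\label{eq:HS}
\frac{\log^+(\eps/\delta)}{4\pi}\,D(t/\eps^2,x/\eps)+\frac{|\log(\eps\vee\delta)|}{4\pi}\det(\bar A^s)^{-1/2}+O(1),
\end{equation}
with $\bar A$ the homogenised matrix. Their main theorem gives convergence in probability on bounded time intervals as $(\eps,\delta)\to0$. It states no rate; the underlying fixed point estimate gives $\eps^\kappa$ with $\kappa<1/10$ up to a random time. For convolution mollifiers they also show that a constant counterterm suffices if $\eps\lesssim\delta$.

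Independently, Chen and Xu \cite{CX23} proved convergence of the Wick renormalised $P(\phi)_2$ equation on a domain, for symmetric, time-independent, periodic and H\"older coefficients, and asked about random coefficients. More singular equations with periodic coefficients are treated in \cite{CX24,HS25}. For a fixed operator, solutions are constructed in \cite{CS25} when the coefficients are correlated with the noise, and in \cite{CY26} for self-adjoint operators under heat kernel bounds alone.

We improve the main theorem of \cite{HS23} in three ways.
\begin{enumerate}
\item Neither periodicity nor continuity of the coefficients is needed. Convergence of the linear equation is enough (Theorem~\ref{thm:general} and Corollary~\ref{cor:G}).
\item For measurable periodic coefficients we find the optimal rate in $\eps$ and $\delta$, and show that it does not deteriorate as $t\to\infty$ (Theorems~\ref{thm:rate} and~\ref{thm:lower}).
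\item This rate holds with the counterterm \eqref{eq:HS} when $A$ is H\"older continuous. For measurable $A$, a constant counterterm gives convergence far beyond the regime $\eps\lesssim\delta$ (Corollary~\ref{cor:counter}).
\end{enumerate}
We only consider the cubic nonlinearity on the torus.

\paragraph{Outline of the article}
As in \cite{DD03,HS23}, we subtract the solution of the linear equation and let homogenisation enter through heat kernel estimates, collected in Section~\ref{sec:kernels}. Section~\ref{sec:remainder} treats the remainder equation. The a priori bound there follows \cite{MW17,TW18}. We then use a logarithmic lower bound on the renormalised square, in the spirit of Nelson \cite{Nel66}, to show that the Lipschitz constant of the flow is polynomial in the model. For the Laplacian, moments of the linearised flow were bounded in \cite{KT22} by a stopping time argument.

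Section~\ref{sec:model} contains the stochastic estimates. To avoid any loss in the rate, we estimate one term as a random operator, a device used for wave equations in \cite{GKO24}. Section~\ref{sec:contraction} shows that the flow contracts in mean. Synchronisation through order preservation is due to Gess and Tsatsoulis \cite{GT20} for the Laplacian, and our argument is related to the splitting condition for monotone Markov chains \cite{BL88}. We need a bound that is linear in the initial distance and uniform in $A$. In Section~\ref{sec:proofs} we turn the solution for one coefficient into an approximate solution for another, and conclude.

\subsection{Function spaces}

Let $\T=\R^2/\Z^2$. For $z=(t,x)\in\R\times\T$ put $|z|=|t|^{1/2}+|x|$, and write $\ut=t\wedge1$. Let $\Delta_j=\varphi_j*\cdot$, $j\ge0$, be the Littlewood--Paley blocks on $\T$. We denote by $\cC^\alpha$ the closure of $C^\infty(\T)$ in $B^\alpha_{\infty,\infty}$ and by $\|\cdot\|_\alpha$ its norm. For random $Y$ we set $\|Y\|_{p;\alpha}=\E[\|Y\|_\alpha^p]^{1/p}$.

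We freely use interpolation, the embedding $L^q\subset\cC^{-2/q}$ and, for $0<\beta<\alpha\wedge1$, the bounds
\begin{equation}\label{eq:product}
\|fg\|_{-\beta}\lesssim\|f\|_\alpha\|g\|_{-\beta},\qquad
|\langle f,g\rangle|\lesssim\|f\|_{B^\beta_{1,1}}\|g\|_{-\beta}\lesssim\|f\|_{L^1}^{1-\beta}\|f\|_{W^{1,1}}^{\beta}\|g\|_{-\beta};
\end{equation}
see \cite{BCD11}. If $Y$ lies in a fixed finite sum of Wiener chaoses, hypercontractivity and Besov embedding give
\begin{equation}\label{eq:chaos}
\|Y\|_{p;\beta}\lesssim\sup_{j,x}2^{j\alpha}\|\Delta_jY(x)\|_{L^2(\Omega)}\qquad(\beta<\alpha).
\end{equation}

Moment bounds are meant for every $p<\infty$. Implicit constants may depend on $p$, on the regularity exponents, on the initial condition $u_0$ and on the constant $\Lambda$ below. The positive constants $C,c,\nu$ may change from line to line; when they occur as exponents they do not depend on $p$.

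\subsection{Heat kernels and periodic homogenisation}

Fix a large $\Lambda\ge1$. A \emph{coefficient} is a measurable map $A:\R\times\T\to\R^{2\times2}$ with $|A|\le\Lambda$ and $v\cdot Av\ge|v|^2/\Lambda$. Set
\[
\cL_A=\partial_t-\nabla\cdot A\nabla+1 .
\]
Let $P_A(t,s)$ be its propagator and $\Gamma_A(t,x;s,y)$ its kernel, extended by zero to $t\le s$. Write $\cI_Af(t)=\int_0^tP_A(t,s)f(s)\,ds$. Since the operator is in divergence form,
\begin{equation}\label{eq:mass}
\int\Gamma_A(t,x;s,y)\,dx=\int\Gamma_A(t,x;s,y)\,dy=e^{-(t-s)}\qquad(t>s).
\end{equation}
We use the majorants
\[
G_a(z)=\mathbf 1_{t>0}\,e^{-t/2}t^{-a/2}\sum_{k\in\Z^2}e^{-c_0|x+k|^2/t},\qquad g_a(z)=e^{-|t|/4}|z|^{-a},
\]
where $c_0=c_0(\Lambda)>0$ is small. Note that $G_a\lesssim g_a$. The next two results are known on $\R^2$ and pass to the torus by summing over translates.

\begin{theorem}[Nash \cite{Nas58}, Aronson \cite{Aro67}]\label{thm:NA}
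There is $\theta=\theta(\Lambda)\in(0,1)$ such that, uniformly over all coefficients, $0\le\Gamma_A(z,z')\lesssim G_2(z-z')$ and
\begin{equation}\label{eq:holder}
|\Gamma_A(z_1,z')-\Gamma_A(z_2,z')|\lesssim|z_1-z_2|^\theta\big(G_{2+\theta}(z_1-z')+G_{2+\theta}(z_2-z')\big).
\end{equation}
The analogous bound holds for increments in the second variable.
\end{theorem}

For constant $A$, \eqref{eq:holder} holds with $\theta=1$.

\begin{theorem}[Geng and Shen {\cite[Thm~1.1]{GS20}}]\label{thm:GS}
Let $A$ be a coefficient that is $1$-periodic in time, with homogenised matrix $\bar A$. For $\eps^{-1}\in\N$ let $A_\eps(t,x)=A(t/\eps^2,x/\eps)$. Then
\[
|\Gamma_{A_\eps}(z,z')-\Gamma_{\bar A}(z,z')|\lesssim\eps\,G_3(z-z').
\]
\end{theorem}

No continuity of $A$ is required here because the equation is scalar. We enlarge $\Lambda$ so that $\bar A$ is a coefficient.

\subsection{Main results}

A \emph{regularisation at scale $\delta\in(0,1]$} is a measurable kernel $R$ with
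\begin{equation}\label{eq:R}
|R(t,x;s,y)|\le\Lambda\delta^{-4}\mathbf 1_{|t-s|\le\delta^2}\,e^{-|x-y|/\delta},\qquad\int R(z,z')\,dz=1 .
\end{equation}
The regularised noise is $\xi_R(z)=\int R(z,z')\xi(dz')$. This covers convolution mollifiers and the heat kernel regularisation of \cite{HS23}. At scale $\delta=0$ we take $R=\mathrm{id}$ and $\xi_R=\xi$.

A \emph{datum} is a triple $\da=(A,R,m)$ consisting of a coefficient, a regularisation and a bounded measurable function $m$ on $\R\times\T$. Put
\[
K_\da(z,z')=\int\Gamma_A(z,z'')R(z'',z')\,dz'',\qquad X_\da(z)=\int K_\da(z,z')\,\xi(dz'),
\]
so that $\cL_AX_\da=\xi_R$. For $\delta>0$ let $\sigma_\da(z)=\E X_\da(z)^2$, and let $u_\da$ solve
\begin{equation}\label{eq:main}
\cL_Au_\da=-u_\da^3+3(\sigma_\da+m)u_\da+\xi_R,\qquad u_\da(0)=u_0 .
\end{equation}
Thus $m$ is the deviation of the counterterm from Wick's. Adding $1/3$ to $m$ removes the mass from $\cL_A$.

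The remainder $w_\da=u_\da-X_\da$ solves
\begin{equation}\label{eq:rem}
\cL_Aw=F(w,Z),\qquad F(w,Z)=-w^3-3w^2Z_1-3wZ_2-Z_3,
\end{equation}
with $w(0)=u_0-X_\da(0)$ and with the \emph{model}
\[
Z^\da=\big(X_\da,\ X_\da^{\diamond2}-m,\ X_\da^{\diamond3}-3mX_\da\big),
\]
where $\diamond$ denotes Wick powers. For $\delta=0$ we take this as the definition of $u_\da$. We fix throughout
\[
0<\eta\le\tfrac1{10}\ \text{ with }\ \eta<\theta,\qquad\kappa=\eta/8,\qquad u_0\in\cC^{-\eta}.
\]
Global well-posedness follows from Proposition~\ref{prop:apriori} and Corollary~\ref{cor:moments}.

\subsubsection{General coefficients}

For $r^{-1}\in\N$, tile $\R\times\T$ by \emph{$r$-cells}, the translates of $[0,r^2)\times[0,r)^2$ by $r^2\Z\times(r\Z)^2$. Let $\mu^{(r)}$ be the function obtained by averaging $\mu$ over each cell, and set
\[
[\mu]_T=\inf_r\Big(r+\sup_{[0,T]\times\T}|\mu^{(r)}|\Big).
\]
For data $\da=(A,R,m)$ and $\db=(B,R',m')$ define
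\[
d_T(\da,\db)=\sup_{z\in[0,T]\times\T}\Big(\|(\Gamma_A-\Gamma_B)(z,\cdot)\|_{L^1}+\|(K_\da-K_\db)(z,\cdot)\|_{L^1}\Big)+[m-m']_T .
\]

\begin{theorem}\label{thm:general}
Let $\eta'>\eta$. There is $\nu>0$ such that, for all $T\in\N$ and all data with $|m|,|m'|\le\Lambda$,
\begin{equation}\label{eq:gen1}
\E\Big[\sup_{t\le T}\|u_\da(t)-u_\db(t)\|_{-\eta'}^p\Big]^{1/p}\lesssim_Td_T(\da,\db)^\nu .
\end{equation}
If $R'=\mathrm{id}$ then, with a constant independent of $T$,
\begin{equation}\label{eq:gen2}
\sup_{t\le T}\E\|u_\da(t)-u_\db(t)\|_{-\eta'}\lesssim d_T(\da,\db)^\nu .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:G}
Let $\da_n=(A_n,R_n,m_n)$ be data with scales $\delta_n\to0$ and $|m_n|\le\Lambda$, and let $\da=(A,\mathrm{id},m)$. Suppose that $m_n\to m$ weakly-$*$ in $L^\infty$, and that $P_{A_n}(t,s)f\to P_A(t,s)f$ as distributions for all $s<t$ and all smooth $f$. Then $u_{\da_n}\to u_\da$ in $L^p(\Omega;C([0,T],\cC^{-\eta'}))$ for all $p,T<\infty$ and $\eta'>\eta$.
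\end{corollary}

\begin{remark}
The hypothesis on $A_n$ follows from parabolic $G$-convergence, which is a local property \cite{ZKO81}. By \cite{ZKO82} it holds almost surely for rescalings of a stationary ergodic field, restricted to $x\in[0,1)^2$. Corollary~\ref{cor:G} therefore gives quenched stochastic homogenisation of \eqref{eq:formal} when the field is independent of $\xi$.
\end{remark}

\begin{remark}
The exponent $\theta$ enters only through \eqref{eq:holder}. For the family $A_\eps$ with $A$ periodic and H\"older continuous, any $\theta<1$ is allowed \cite[Thm~1.1]{GS15}. One can then take $\eta=1/10$, which covers the initial conditions of \cite{HS23}.
\end{remark}

\subsubsection{Periodic coefficients}

Define
\[
\omega_\alpha(\varrho)=\begin{cases}\varrho^\alpha&\text{if }0<\alpha<1,\\ \varrho\sqrt{\log(2+1/\varrho)}&\text{if }\alpha=1,\\ \varrho&\text{if }\alpha>1.\end{cases}
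\]

\begin{theorem}\label{thm:rate}
Let $A_\eps$ be as in Theorem~\ref{thm:GS}, let $R$ have scale $\delta\in[0,1]$, and let $u_0\in L^\infty$. Suppose that $m$ has the same average $\bar m\in[-\Lambda,\Lambda]$ on every $\eps$-cell. Put $\da=(A_\eps,R,m)$, and let $\bar u=\bar X+\bar w$ be the solution for the datum $(\bar A,\mathrm{id},\bar m)$. Then, for all $\alpha,t_0>0$,
\begin{align}
\sup_{t\ge t_0}\E\|w_\da(t)-\bar w(t)\|_{L^2}&\lesssim(1+\|m\|_{L^\infty})^C(\eps+\delta),\label{eq:rate1}\\
\sup_{t\ge t_0}\E\|u_\da(t)-\bar u(t)\|_{H^{-\alpha}}&\lesssim\omega_\alpha(\eps+\delta)+(1+\|m\|_{L^\infty})^C(\eps+\delta).\label{eq:rate2}
\end{align}
On bounded time intervals the same bounds hold for all moments.
\end{theorem}

The rate cannot be improved in either parameter.

\begin{theorem}\label{thm:lower}
In the setting of Theorem~\ref{thm:rate}, let $m=0$ and assume one of the following.
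\begin{enumerate}
\item $A$ is smooth and time-independent, one of its rows is not divergence free, and $\delta=0$. Put $\varrho=\eps$.
\item $A$ is constant, and $R$ is convolution with a fixed smooth compactly supported mollifier, rescaled to scale $\delta$. Put $\varrho=\delta$.
\end{enumerate}
Then, for all $\alpha,t_0>0$ and all sufficiently small $\varrho$,
\[
\inf_{t\ge t_0}\E\|u_\da(t)-\bar u(t)\|_{H^{-\alpha}}\gtrsim\omega_\alpha(\varrho),
\]
with a constant that also depends on $A$ and on the mollifier.
\end{theorem}

\subsubsection{Explicit counterterms}

Suppose that $\delta>0$ and that $R$ is invariant under simultaneous translation of its arguments by $\eps^2\Z\times(\eps\Z)^2$. Both examples mentioned after \eqref{eq:R} have this property. Then $\sigma_\da$ is periodic, and we denote its mean by $c_{\eps,\delta}$.

\begin{corollary}\label{cor:counter}
In the setting of Theorem~\ref{thm:rate}, the following choices of the counterterm $\sigma_\da+m$ in \eqref{eq:main} are admissible, with $\bar m=0$.
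\begin{enumerate}
\item For the constant counterterm $c_{\eps,\delta}$, the right-hand side of \eqref{eq:rate2} is at most of order
\[
\omega_\alpha(\eps+\delta)+(\eps+\delta)\big(1+\log^+(\eps/\delta)\big)^C .
\]
In particular, there is $\nu>0$ such that it tends to zero whenever $\eps,\delta\to0$ with $\delta\ge\exp(-\eps^{-\nu})$.
\item If $A$ is H\"older continuous, the counterterm
\[
c_{\eps,\delta}+\frac{\log^+(\eps/\delta)}{4\pi}\Big(D(t/\eps^2,x/\eps)-\int_{[0,1]^3}D\Big)
\]
has the form \eqref{eq:HS}, with a bounded constant as last term. For this choice the right-hand side of \eqref{eq:rate2} is $\lesssim_A\omega_\alpha(\eps+\delta)$, with no restriction on $\eps/\delta$.
\end{enumerate}
\end{corollary}

We do not claim that the exponents $\nu$ in Theorem~\ref{thm:general} and Corollary~\ref{cor:counter} are optimal.

\section{Estimates for kernels}\label{sec:kernels}

\begin{lemma}\label{lem:schauder}
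Let $\alpha,\beta\in(0,\theta)$, $\tau=t-s>0$ and $P=P_A(t,s)$. Then
\[
\|Pf\|_{L^\infty}\lesssim e^{-\tau/4}\tau^{-\alpha/2}\|f\|_{-\alpha},\qquad\|Pf\|_\beta\lesssim e^{-\tau/4}\tau^{-(\alpha+\beta)/2}\|f\|_{-\alpha}.
\]
If $\tau\le1$ and $\alpha<\beta$, then also
\[
\|Pf-f\|_{L^\infty}\lesssim\tau^{\beta/2}\|f\|_\beta,\qquad\|Pf-f\|_{-\beta}\lesssim\tau^{(\beta-\alpha)/2}\|f\|_{-\alpha}.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:NA}, the $L^1$ modulus of continuity of $\Gamma_A(t,x;s,\cdot)$ at $h$ is at most of order $e^{-\tau/2}(1\wedge|h|/\sqrt\tau)^\theta$. Its $B^\alpha_{1,1}$ norm is therefore $\lesssim e^{-\tau/4}\tau^{-\alpha/2}$, which gives the first bound. For the second, split $[s,t]$ at its midpoint and use \eqref{eq:holder} on the later half. The third follows from \eqref{eq:mass} and the Gaussian bound.

For the last one, let $\|\phi\|_{B^\beta_{1,\infty}}\lesssim1$. As for the third bound, $\|P^*\phi-\phi\|_{L^1}\lesssim\tau^{\beta/2}$. By \eqref{eq:mass},
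\[
P^*\phi(y+h)-P^*\phi(y)=\int\big(\phi(x)-\phi(y)\big)\big(\Gamma_A(t,x;s,y+h)-\Gamma_A(t,x;s,y)\big)\,dx .
\]
For $|h|\le\sqrt\tau$ this has $L^1$ norm $\lesssim(|h|/\sqrt\tau)^\theta\tau^{\beta/2}\le|h|^\beta$. Hence $P^*\phi-\phi$ has $L^1$ modulus $\lesssim(|h|\wedge\sqrt\tau)^\beta$, and $B^\alpha_{1,1}$ norm $\lesssim\tau^{(\beta-\alpha)/2}$. Now take $\phi=2^{-j\beta}\varphi_j(x-\cdot)$.
\end{proof}

For constant coefficients the second bound holds for all $\alpha,\beta>0$.

The parabolic dimension of $\R\times\T$ is four, so
\begin{equation}\label{eq:conv}
g_2*g_2(z)\lesssim1+\log^+(1/|z|),\qquad g_a*g_b(z)\lesssim e^{-|t|/8}|z|^{4-a-b}\quad(a,b<4<a+b).
\end{equation}
For $0<a<4$, the convolution of $g_a$ with the majorant in \eqref{eq:R} is $\lesssim g_a\wedge\delta^{-a}$. Together with Theorem~\ref{thm:NA} and the normalisation of $R$, this gives
\begin{equation}\label{eq:K}
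|K_\da|\lesssim g_2\wedge\delta^{-2},\qquad|K_\da-\Gamma_A|\lesssim\delta^\theta g_{2+\theta},\qquad\|K_\da(z_1,\cdot)-K_\da(z_2,\cdot)\|_{L^1}\lesssim|z_1-z_2|^\theta,
\end{equation}
where majorants are evaluated at the difference of the two arguments. In the setting of Theorem~\ref{thm:rate}, write $K_\da-\Gamma_{\bar A}=(\Gamma_{A_\eps}-\Gamma_{\bar A})R+(\Gamma_{\bar A}R-\Gamma_{\bar A})$. Theorem~\ref{thm:GS} and \eqref{eq:holder} with $\theta=1$ then give
\begin{equation}\label{eq:Kper}
|K_\da-\Gamma_{\bar A}|\lesssim(\eps+\delta)\,g_3 .
\end{equation}

Finally, let $\mu$ be bounded, and let $\Psi$ be integrable and supported in $[0,T]\times\T$. The identity $\int\mu\Psi=\int\mu^{(r)}\Psi+\int\mu(\Psi-\Psi^{(r)})$ yields
\begin{equation}\label{eq:cell}
\Big|\int\mu\Psi\Big|\lesssim\sup_{[0,T]\times\T}|\mu^{(r)}|\;\|\Psi\|_{L^1}+\|\mu\|_{L^\infty}\fint_{|h|\le3r}\|\Psi(\cdot+h)-\Psi\|_{L^1}\,dh .
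\end{equation}

\section{The remainder equation}\label{sec:remainder}

This section is deterministic. We work on $[0,1]$; all statements hold on any unit interval by translation.

\subsection{An a priori bound}

For $Z\in(\cC^{-\kappa})^3$ put $\|Z\|=2+\sum_k\|Z_k\|_{-\kappa}$. Fix an even integer $p_1\ge40/\eta$ and set $p_0=2p_1+4$. For a time-dependent model let
\[
M=\Big(\int_0^1\|Z(t)\|^{p_0}\,dt\Big)^{1/p_0}.
\]
A \emph{solution} of \eqref{eq:rem} with initial value $a\in\cC^{-\eta}$ is a function $w$ such that $\sup_{t\le1}t^\eta\|w(t)\|_\eta<\infty$ and $w=P_A(\cdot,0)a+\cI_AF(w,Z)$.

\begin{prop}\label{prop:apriori}
If $M<\infty$, there is a unique solution. It depends continuously on $a\in\cC^{-\eta}$ and $Z\in L^{p_0}([0,1],(\cC^{-\kappa})^3)$, and
\begin{equation}\label{eq:apriori}
\|w(t)\|_\eta\le(M/t)^C,\qquad\|w(t)\|_\eta\le t^{-\eta}(M+\|a\|_{-\eta})^C .
\end{equation}
\end{prop}

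\begin{proof}
Let $S=\sup_{s\le t}s^\eta\|w(s)\|_\eta$. By Lemma~\ref{lem:schauder}, \eqref{eq:product} and H\"older's inequality,
\[
t^\eta\|\cI_AF(w,Z)(t)\|_\eta\lesssim(1+S)^3\,t^\eta\int_0^t(t-s)^{-\eta}s^{-3\eta}\|Z(s)\|\,ds\lesssim t^{1/2}M(1+S)^3,
\]
and similarly for differences. Picard iteration gives a unique solution, continuous in the data, up to a time $t_*\ge(M+\|a\|_{-\eta})^{-C}$, with $S\lesssim1+\|a\|_{-\eta}$. It remains to prove the first bound in \eqref{eq:apriori} on the interval of existence, since this implies global existence and the second bound.

For positive times $F(w,Z)$ lies locally in $L^2_tH^{-1}$. Thus $w$ is a bounded weak solution of finite energy, and we may test with $w^{p-1}$, where $p=p_1$. Put
\[
y=\int w^p,\qquad\mathcal D=\int w^{p-2}|\nabla w|^2,\qquad\mathcal E=\int w^{p+2}.
\]
Then
\[
y'+c(\mathcal D+\mathcal E)\lesssim\sum_{k=1}^3|\langle w^{p+2-k},Z_k\rangle| .
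\]
The function $f=w^{p+2-k}$ satisfies $\|f\|_{L^1}\le(1+\mathcal E)^{(p+1)/(p+2)}$ and $\|\nabla f\|_{L^1}\lesssim\mathcal D^{1/2}(1+\mathcal E)^{1/2}$. By \eqref{eq:product}, the right-hand side is $\lesssim\|Z\|(1+\mathcal D+\mathcal E)^{1-(1-\kappa)/(p+2)}$. Young's inequality gives
\[
y'+cy^{1+2/p}\le C\|Z\|^{p_0}.
\]
Where it is positive, $\tilde y=y-C\int_0^t\|Z\|^{p_0}$ satisfies $\tilde y'\le-c\tilde y^{1+2/p}$. Hence $\|w(t)\|_{L^p}\lesssim t^{-1/2}+M^3$.

Fix $t$ and let $L=t^{-1/2}+M^3$. Since $2/p\le\eta/20$, interpolation between $\cC^{-2/p}$ and $\cC^\eta$ gives $1+\|w\|_{\eta/4}\lesssim L(1+\|w\|_\eta)^{3/10}$ on $[t/2,t]$. As $\eta/4>\kappa$,
\[
\|F(w,Z)\|_{-\kappa}\lesssim\|Z\|\,L^3(1+\|w\|_\eta)^{9/10}.
\]
Restart the mild equation at $t/2$. The finite quantity $S'=\sup_{t/2<s\le t}(s-t/2)^\eta\|w(s)\|_\eta$ satisfies $S'\lesssim L+ML^3(1+S')^{9/10}$. Therefore $S'\lesssim(ML^3)^{10}$, which proves the claim.
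\end{proof}

\subsection{Stability and comparison}

We need to record that $Z_2$ is close to a square minus a logarithm. Set
\[
\tn Z=\|Z\|+\sup_{n\ge1}2^{n\nu_0}\inf\big\{\|Z_1-v\|_{-\kappa}+\|Z_2-v^2+b\|_{-\kappa}:\ v,b\in L^\infty,\ b\le C_1n\big\}.
\]
The constants $\nu_0,C_1>0$ are fixed in Corollary~\ref{cor:moments}. Define $M_*$ like $M$, with $\tn Z$ in place of $\|Z\|$.

\begin{lemma}\label{lem:onesided}
For $w\in\cC^\eta$ and $h\in H^1\cap\cC^\eta$,
\[
\langle F(w+h,Z)-F(w,Z),h\rangle\le\frac1{2\Lambda}\|h\|_{H^1}^2+C\log\big(\tn Z+\|w\|_\eta\big)\|h\|_{L^2}^2 .
\]
\end{lemma}

\begin{proof}
Given $n,v,b$ as in the definition of $\tn Z$, put
\[
V=w+v,\qquad Y_1=Z_1-v,\qquad Y_2=2wY_1+Z_2-v^2+b .
\]
The left-hand side equals
\[
-\int h^2(3V^2+3Vh+h^2)+3\int bh^2-3\langle h^3,Y_1\rangle-3\langle h^2,Y_2\rangle .
\]
We have $3V^2+3Vh+h^2\ge h^2/4$ and $\|h^2\|_{W^{1,1}}+\|h^3\|_{W^{1,1}}\lesssim\|h\|_{H^1}^2+\|h\|_{L^4}^4$. By \eqref{eq:product}, a suitable choice of $v$ and $b$ bounds the expression by
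\[
-\tfrac14\|h\|_{L^4}^4+3C_1n\|h\|_{L^2}^2+C2^{-n\nu_0}\tn Z(1+\|w\|_\eta)\big(\|h\|_{H^1}^2+\|h\|_{L^4}^4\big).
\]
Take the least $n\ge1$ for which the last prefactor is at most $1/(4\Lambda)$.
\end{proof}

\begin{prop}\label{prop:stability}
Let $M_*<\infty$ and let $w$ be a solution of \eqref{eq:rem}, with any initial value. Let $\hat w$ be locally bounded in $\cC^\eta$ on $(0,1]$ and a weak solution there, of locally finite energy, of
\[
\cL_A\hat w=F(\hat w,Z)+f,\qquad f\in L^2_{\rm loc}((0,1],H^{-1/2}).
\]
Suppose that $h=\hat w-w$ belongs to $C([0,1],L^2)$.
\begin{enumerate}
\item One has $\sup_t\|h(t)\|_{L^2}+\|h\|_{L^2_tH^1}\le M_*^C\big(\|h(0)\|_{L^2}+\|f\|_{L^{4/3}_tH^{-1/2}}\big)$.
\item Let $f=\lambda\ge0$ be constant. If $h(0)\ge0$, then $h\ge0$. If $\lambda\ge M_*^C\|h(0)\|_{L^2}$, then $h(1)\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $L(t)=C\log(\tn{Z(t)}+\|w(t)\|_\eta)$. The first bound in \eqref{eq:apriori} and Jensen's inequality give
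\begin{equation}\label{eq:gronwall}
\exp\int_0^1L(t)\,dt\le M_*^C .
\end{equation}
Put $y=\|h\|_{L^2}^2$. By Lemma~\ref{lem:onesided}, the bound $|\langle f,h\rangle|\le\|f\|_{H^{-1/2}}\|h\|_{L^2}^{1/2}\|h\|_{H^1}^{1/2}$ and Young's inequality,
\[
y'+c\|h\|_{H^1}^2\le2Ly+C\|f\|_{H^{-1/2}}^{4/3}\,y^{1/3}.
\]
Apply Gr\"onwall's inequality to $y^{2/3}$, and then integrate the display in time. This proves the first item.

For the second, test with the negative part $g=(-h)\vee0$ and now put $y=\|g\|_{L^2}^2$. Since $h^jg=(-g)^jg$, Lemma~\ref{lem:onesided} applies with $-g$ in place of $h$ and gives
\[
y'+c\|g\|_{H^1}^2+2\lambda\|g\|_{L^1}\le2Ly .
\]
In particular, once $y$ vanishes it stays zero. Nash's inequality $y\lesssim\|g\|_{H^1}\|g\|_{L^1}$ shows that
\[
\|g\|_{H^1}^2+\lambda\|g\|_{L^1}\ge\big(\lambda\|g\|_{H^1}\|g\|_{L^1}\big)^{2/3}\gtrsim(\lambda y)^{2/3}.
\]
Hence $(y^{1/3})'\le Ly^{1/3}-c\lambda^{2/3}$ as long as $y>0$. By \eqref{eq:gronwall}, $y$ reaches zero by time $1$ if $\lambda\ge M_*^Cy(0)^{1/2}$.
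\end{proof}

\section{Bounds on the model}\label{sec:model}

\subsection{General coefficients}

Let $K(x,z')$ be a kernel and $X(x)=\int K(x,z')\xi(dz')$. For a bounded function $b$ on $\T$, we define $\langle bX^{\diamond k},\phi\rangle$ as the $k$-fold Wiener integral of $\int b(x)\phi(x)K(x,\cdot)^{\otimes k}dx$. When $X$ is a function, this agrees with the pointwise definition.

\begin{lemma}\label{lem:wick}
Suppose that $|K|,|K'|\lesssim g_2((t,x)-z')+g_2((t',x)-z')$ for some $t,t'$. Let $X,X'$ be the corresponding fields and put $d=\sup_x\|(K-K')(x,\cdot)\|_{L^1}$. Then, for $k\le3$ and $|b|\le1$,
\[
\|bX^{\diamond k}\|_{p;-\kappa}\lesssim1,\qquad\|bX^{\diamond k}-bX'^{\diamond k}\|_{p;-\kappa}\lesssim d^{\kappa/6}.
\]
\end{lemma}

\begin{proof}
Let $J=K-K'$, $\zeta=\kappa/3$ and $\ell(x)=1+\log^+(1/|x|)$. By \eqref{eq:conv}, $\int|K(x,\cdot)K(x',\cdot)|\lesssim\ell(x-x')$, and likewise for $K'$. By H\"older's inequality and \eqref{eq:conv},
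\[
\int|J(x,\cdot)J(x',\cdot)|\le d^\zeta\Big(\int|J(x,\cdot)|\,|J(x',\cdot)|^{1/(1-\zeta)}\Big)^{1-\zeta}\lesssim d^\zeta|x-x'|^{-2\zeta}.
\]
Write $K^{\otimes k}-K'^{\otimes k}$ as a sum of $k$ tensor products, each with one factor $J$. The variance of the difference, tested against $\phi$, is then at most of order
\[
d^\zeta\iint|\phi(x)\phi(x')|\,|x-x'|^{-2\zeta}\ell(x-x')^{k-1}\,dx\,dx' .
\]
For a translate of $\varphi_j$ this is $\lesssim d^\zeta2^{j\kappa}$, and \eqref{eq:chaos} gives the second bound. The first follows in the same way, with the integrand $\ell^k$.
\end{proof}

For a datum $\da$, let $X_n$ be the convolution of $X_\da$ with a smooth compactly supported probability density at parabolic scale $2^{-n}$. By \eqref{eq:K}, its kernel is $\lesssim g_2\wedge4^n$ and is within $C2^{-n\theta}$ of $K_\da$ in $L^1$. Hence, for $n\ge1$ and $|b|\le1$,
\begin{equation}\label{eq:Xn}
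\E X_n(z)^2\lesssim n,\qquad\|bX_\da^{\diamond k}(t)-bX_n^{\diamond k}(t)\|_{p;-\kappa}\lesssim2^{-n\theta\kappa/6}.
\end{equation}
Lemma~\ref{lem:wick} and \eqref{eq:K} also give $\|X_\da(t)-X_\da(s)\|_{p;-\kappa}\lesssim|t-s|^\nu$. We take a continuous version of $X_\da$ and a jointly measurable version of $Z^\da$. The latter need not be continuous in time, since $m$ is only measurable. Write $F_\da=F(w_\da,Z^\da)$.

\begin{corollary}\label{cor:moments}
Uniformly over all data and all $t>0$,
\begin{equation}\label{eq:moments}
\|Z^\da_k(t)\|_{p;-\kappa}+\ut^{\eta}\|w_\da(t)\|_{p;\eta}+\ut^{3\eta}\|F_\da(t)\|_{p;-\kappa}\lesssim(1+\|m\|_{L^\infty})^C .
\end{equation}
Suppose that $|m|\le\Lambda$. Then, for suitable $\nu_0$ and $C_1$, all moments of $\tn{Z^\da(t)}$ are bounded uniformly. Moreover, for $\eta'>\eta$ and $0\le s<t\le s+1$,
\begin{equation}\label{eq:time}
\|w_\da(t)-w_\da(s)\|_{L^p(\Omega;L^\infty)}\lesssim(t-s)^{\eta/2}(s\wedge1)^{-3\eta},\qquad\|u_\da(t)-u_\da(s)\|_{p;-\eta'}\lesssim(t-s)^\nu .
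\end{equation}
\end{corollary}

\begin{proof}
The bound \eqref{eq:moments} follows from Lemma~\ref{lem:wick} and Proposition~\ref{prop:apriori}. For $t\ge1$ we use the first bound of \eqref{eq:apriori} on $[t-1,t]$. To bound $\tn{Z^\da(t)}$, take $v=X_n(t)$, $b=\E X_n(t)^2+m(t)$ and $\nu_0=\theta\kappa/12$, and sum \eqref{eq:Xn} over $n$.

Next,
\[
w_\da(t)-w_\da(s)=(P_A(t,s)-1)w_\da(s)+\int_s^tP_A(t,r)F_\da(r)\,dr .
\]
Lemma~\ref{lem:schauder} gives the first bound in \eqref{eq:time}, and also $\|w_\da(t)-w_\da(0)\|_{p;-\eta'}\lesssim t^\nu$ for $t\le2$. The second bound in \eqref{eq:time} follows by using the former if $s\ge(t-s)^{1/12}$, and the latter at both $s$ and $t$ otherwise.
\end{proof}

\subsection{Periodic coefficients}\label{sec:permodel}

We now work in the setting of Theorem~\ref{thm:rate}. Put $\varrho=\eps+\delta$, and let $\bar Z$ be the model of the limiting datum. In Lemmas~\ref{lem:V} and~\ref{lem:operator}, implicit constants contain a factor $(1+\|m\|_{L^\infty})^C$.

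\begin{lemma}\label{lem:linear}
Uniformly in $z$ and $j$, one has $\|\Delta_j(X_\da-\bar X)(z)\|_{L^2(\Omega)}\lesssim1\wedge2^j\varrho$. Consequently,
\[
\|(X_\da-\bar X)(t)\|_{L^p(\Omega;H^{-\alpha})}\lesssim\omega_\alpha(\varrho),\qquad\|(X_\da-\bar X)(t)\|_{p;-1-\eta}\lesssim\varrho .
\]
\end{lemma}

\begin{proof}
We estimate the $L^2$ norm in $(s,y)$ of the relevant kernels, writing $\tau=t-s$.

Since $R$ is bounded on $L^2$, for the bound by $1$ it suffices to consider $\int\varphi_j(x-x')\Gamma_B(t,x';s,y)\,dx'$ for an arbitrary coefficient $B$. Its $L^2_y$ norm is $\lesssim2^je^{-\tau/2}$. For $j\ge1$ it is also $\lesssim2^{-j\theta}\tau^{-(1+\theta)/2}$, by \eqref{eq:holder} and $\int\varphi_j=0$. The square of the minimum has a bounded integral in $\tau$.

For the other bound let $J=K_\da-\Gamma_{\bar A}$ and $\psi(s,y)=\int\varphi_j(x-x')J(t,x';s,y)\,dx'$. By \eqref{eq:Kper}, $\|\psi(s)\|_{L^2}\lesssim\varrho|\tau|^{-1}$. So the region $|\tau|\ge4^{-j}$ contributes at most $C4^j\varrho^2$ to $\|\psi\|_{L^2}^2$. For $|\tau|<4^{-j}$ write
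\[
\psi(s,y)=\int\big(\varphi_j(x-x')-\varphi_j(x-y)\big)J(t,x';s,y)\,dx'+\varphi_j(x-y)\int J(t,x';s,y)\,dx' .
\]
The first term has $L^2_y$ norm at most of order
\[
\varrho\,2^j\int(2^j|h|)^{1/2}g_3(\tau,h)\,dh\lesssim\varrho\,2^{3j/2}|\tau|^{-1/4}.
\]
By \eqref{eq:mass} and \eqref{eq:R}, the integral in the second term is $\lesssim\mathbf 1_{|\tau|\le\delta^2}+\delta^2$. Each term therefore contributes at most $C4^j\varrho^2$. The two consequences follow by summing over $j$ and from \eqref{eq:chaos}.
\end{proof}

For the higher powers we integrate in time before estimating.

\begin{lemma}\label{lem:V}
For $k=1,2,3$ let $V_k=\cI_{\bar A}(Z_k^\da-\bar Z_k)$. Uniformly over $t>0$,
\[
\|V_k(t)\|_{p;1-\eta/2}\lesssim\varrho,\qquad\|V_k(t)\|_{p;\eta}\lesssim\varrho\,\ut^{1/2-\eta}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=2^{-j}\wedge\sqrt t$. We claim that
\begin{equation}\label{eq:Vclaim}
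\|\Delta_jV_k(t,x)\|_{L^2(\Omega)}\lesssim\varrho\,2^{j\kappa}\lambda^{1-\kappa}.
\end{equation}
Since $2^{j\kappa}\lambda^{1-\kappa}\le2^{-j(1-2\kappa)}\wedge2^{-j(2\eta-2\kappa)}\ut^{1/2-\eta}$, the lemma then follows from \eqref{eq:chaos}.

The random variable in \eqref{eq:Vclaim} is $Z^\da_k-\bar Z_k$ tested in space-time against
\[
\phi(s,y)=\mathbf 1_{0<s<t}\,\big(\Delta_j\Gamma_{\bar A}(t,\cdot\,;s,y)\big)(x).
\]
For $0<s<t$, the standard bounds for a heat kernel localised in frequency read
\[
\|\nabla^i\partial_s^l\phi(s)\|_{L^q}\lesssim2^{j(i+2l+2-2/q)}e^{-c4^j(t-s)}.
\]
They imply, for $1\le q\le2$ and any space-time shift $h$,
\begin{equation}\label{eq:phi}
\|\phi\|_{L^q}\lesssim2^{j(2-2/q)}\lambda^{2/q},\qquad\|\phi(\cdot+h)-\phi\|_{L^q}\lesssim|h|\,2^{j(2-2/q)}\lambda^{2/q-1}.
\end{equation}
Indeed, for $|h|\ge\lambda$ the second bound follows from the first. For $|h|<\lambda$ we use the derivative bounds and $2^j\lambda\le1$, while the jumps at $s=0$ and $s=t$ contribute $2^{j(2-2/q)}|h|^{2/q}$.

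Define $q_1,q_2$ by $2/q_1=3/2-\kappa$ and $2/q_2=2-\kappa$. By \eqref{eq:phi},
\begin{equation}\label{eq:phi2}
\|\phi\|_{L^{q_1}}+|h|^{-1}\|\phi(\cdot+h)-\phi\|_{L^{q_2}}\lesssim2^{j\kappa}\lambda^{1-\kappa}.
\end{equation}

Let $\mu=m-\bar m$, so that $\mu^{(\eps)}=0$. The difference $Z^\da_k-\bar Z_k$ is a linear combination of terms of three kinds: $b(X_\da^{\diamond i}-\bar X^{\diamond i})$ with $b\in\{1,m\}$, the function $\mu$, and $\mu\bar X$.

For the first kind, telescope as in Lemma~\ref{lem:wick} and use \eqref{eq:Kper}. The variance is at most of order
\[
\varrho^2\iint|\phi(z)\phi(z')|\,\big[(g_3*g_3)(g_2*g_2)^{i-1}\big](z-z')\,dz\,dz' .
\]
By \eqref{eq:conv}, the bracket lies in $L^r$ for every $r\in[1,2)$. As $q_1>4/3$, Young's inequality bounds the variance by $C\varrho^2\|\phi\|_{L^{q_1}}^2$.

For the second kind, \eqref{eq:cell} and \eqref{eq:phi} with $q=1$ give $|\int\mu\phi|\lesssim\eps\lambda$.

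The third kind is the Wiener integral of $z'\mapsto\int\mu\phi\,\Gamma_{\bar A}(\cdot,z')$. By \eqref{eq:cell}, and \eqref{eq:holder} with $\theta=1$, this function is at most of order
\[
\fint_{|h|\le3\eps}\Big(|\phi(\cdot+h)-\phi|*g_2+\eps\big(|\phi|+|\phi(\cdot+h)|\big)*g_3\Big)\,dh .
\]
Young's inequality gives $\|f*g_2\|_{L^2}\lesssim\|f\|_{L^{q_2}}$ and $\|f*g_3\|_{L^2}\lesssim\|f\|_{L^{q_1}}$. With \eqref{eq:phi2}, this proves \eqref{eq:Vclaim}.
\end{proof}

The kernel $\Gamma_{A_\eps}-\Gamma_{\bar A}$ is of order $\eps$, but in general its H\"older norms are not. The next lemma allows us to multiply it by the model on both sides without using any regularity. We set $Z^\da_0=1$.

\begin{lemma}\label{lem:operator}
Let $\delta>0$, $s<t$ and $\mathcal J=P_{A_\eps}(t,s)-P_{\bar A}(t,s)$. Let $W=Z^\da_i(t)$ and $W'=bZ^\da_k(s)$, where $0\le i,k\le3$ and $b$ is deterministic with $|b|\le1$. Denote by $\mathcal N$ the sum of the norms of the random operators
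\[
\cC^\eta\ni f\mapsto W\,\mathcal J(W'f)\in\cC^{-\kappa},\qquad\cC^\eta\ni f\mapsto\mathcal J(W'f)\in L^2 .
\]
Then $\|\mathcal N\|_{L^p(\Omega)}\lesssim\eps\,e^{-(t-s)/4}\,((t-s)\wedge1)^{-1/2-\eta}$.
\end{lemma}

\begin{proof}
Let $J(x,y)$ be the kernel of $\mathcal J$, and define $q>1$ by $2-2/q=\kappa/4$. By Theorem~\ref{thm:GS}, $J_q:=\sup_x\|J(x,\cdot)\|_{L^q}$ satisfies the claimed bound. Since $\delta>0$, $W$ and $W'$ are bounded functions, and we may set
\[
Y_{jl}(x,y)=\iint\varphi_j(x-x')W(x')J(x',y')W'(y')\varphi_l(y'-y)\,dx'dy' .
\]
By Wick's theorem and \eqref{eq:conv}, $\E[W(x_1)W'(y_1)W(x_2)W'(y_2)]$ is bounded by a polynomial in the logarithms of the mutual distances of the four points. It is therefore bounded in $L^{q/(q-1)}((\T)^4)$. H\"older's inequality and hypercontractivity give
\[
\|Y_{jl}(x,y)\|_{L^p(\Omega)}\lesssim\big\|\varphi_j(x-x')J(x',y')\varphi_l(y'-y)\big\|_{L^q(dx'dy')}.
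\]
Integrate in $y$ and bound the $L^1_y$ norm by the $L^q_y$ norm. This yields
\[
\Big\|\int|Y_{jl}(x,y)|\,dy\Big\|_{L^p(\Omega)}\lesssim\|\varphi_j\|_{L^q}\|\varphi_l\|_{L^q}J_q\lesssim2^{(j+l)\kappa/4}J_q .
\]
Any $f\in\cC^\eta$ can be written as $\sum_l\varphi_l*f_l$ with $\|f_l\|_{L^\infty}\lesssim2^{-l\eta}\|f\|_\eta$. Then
\[
\Delta_j\big(W\mathcal J(W'f)\big)(x)=\sum_l\int Y_{jl}(x,y)f_l(y)\,dy .
\]
By Bernstein's inequality, the norm of the first operator is at most of order
\[
\sum_{j,l}2^{-j\kappa+2j/p-l\eta}\|Y_{jl}\|_{L^p_xL^1_y}.
\]
For $p\ge8/\kappa$ this has $L^p(\Omega)$ norm $\lesssim J_q$. For the second operator, repeat the argument with $W=1$ and without the convolution with $\varphi_j$.
\end{proof}

\section{Contraction of the flow}\label{sec:contraction}

Let $\db=(B,R',m')$ be a datum with $|m'|\le\Lambda$, and write $X=X_\db$ and $Z=Z^\db$. For $a\in\cC^{-\eta}$ put $\Phi_{s,t}(a)=X(t)+w(t)$, where $w$ solves the remainder equation from $w(s)=a-X(s)$. These maps are continuous on $\cC^{-\eta}$ and form a flow. Let $\cF_{s,t}$ be the completed $\sigma$-algebra generated by $\xi$ between times $s$ and $t$, and let $\cF_t=\cF_{-\infty,t}$.

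If $R'=\mathrm{id}$, then $\Phi_{s,t}$ is $\cF_{s,t}$-measurable. Indeed, with a mollifier at scale $\delta$, \eqref{eq:main} shows that the solution is $\cF_{s-\delta^2,t+\delta^2}$-measurable. It converges in probability as $\delta\to0$, by \eqref{eq:K}, Lemma~\ref{lem:wick} and Proposition~\ref{prop:apriori}.

\begin{prop}\label{prop:contraction}
Let $R'=\mathrm{id}$. For all $a,b\in\cC^{-\eta}$ with $a-b\in C(\T)$ and all $s\le t$,
\[
\E\|\Phi_{s,t}(a)-\Phi_{s,t}(b)\|_{L^2}\le Ce^{-c(t-s)}\|a-b\|_{L^2},
\]
where $C$ and $c$ do not depend on $a$, $b$ or the datum.
\end{prop}

\begin{proof}
We may take $s=0$. Put $r=\|a-b\|_{L^2}$ and $Q_{s,t}f=\E f(\Phi_{s,t}(\cdot))$. Write $a\succeq b$ if $a-b$ is a non-negative continuous function. By Proposition~\ref{prop:stability}, the flow preserves this order, so $Q_{s,t}$ preserves increasing functions.

\emph{Step 1: separating one Gaussian variable.}
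Let $N=\xi(\mathbf 1_{[0,1]\times\T})$. It has the standard Gaussian law $\gamma$ and is independent of $\xi^\perp=\xi-N\mathbf 1_{[0,1]\times\T}$. By \eqref{eq:mass}, $X=X^\perp+Nq$, where $X^\perp$ is a function of $\xi^\perp$ and $q$ is a Lipschitz function of time, equal to $1-e^{-t}$ on $[0,1]$.

For $e\in\R$ put
\[
T_eZ=(Z_1+e,\ Z_2+2eZ_1+e^2,\ Z_3+3eZ_2+3e^2Z_1+e^3).
\]
Then $F(w+e,Z)=F(w,T_eZ)$. Replacing $v$ by $v+e$ in the definition of $\tn\cdot$ shows that $\tn{T_eZ}\lesssim(1+|e|)^3\tn Z$.

Let $Z^\perp=T_{-Nq}Z$. By \eqref{eq:Xn}, it is a limit of polynomials with deterministic coefficients in mollifications of $X^\perp$, so it is a function of $\xi^\perp$. Let $M^\perp$ be its size $M_*$. All moments of $M^\perp$ are bounded, by Corollary~\ref{cor:moments}.

For $n\in\R$ put $U(n,a)=X^\perp(1)+w(1)$, where
\[
\cL_Bw=F(w,Z^\perp)+n,\qquad w(0)=a-X^\perp(0).
\]
The random map $U$ is independent of $N$. Since $\cL_Bq=1$ on $(0,1)$, we have $\Phi_{0,1}(a)=U(N,a)$. The forcing $n$ amounts to replacing $Z_3^\perp$ by $Z_3^\perp-n$. Proposition~\ref{prop:stability} therefore shows that $U$ is increasing in $n$ and that
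\begin{equation}\label{eq:overtake}
U(n+\lambda(n),b)\succeq U(n,a),\qquad\lambda(n)=r(M^\perp+|n|)^C .
\end{equation}

\emph{Step 2: increasing observables.}
Let $f:\cC^{-\eta}\to[0,1]$ be measurable and increasing. The function $g(n)=f(U(n,b))$ is non-decreasing, so its superlevel sets are half-lines. By \eqref{eq:overtake} and the layer cake formula,
\[
Q_{0,1}f(a)-Q_{0,1}f(b)\le\E\int\big(g(n+\lambda(n))-g(n)\big)\gamma(dn)\le\E\sup_{y\in\R}\gamma(S_y),
\]
where $S_y=\{n:n\le y\le n+\lambda(n)\}$. We bound $\gamma(S_y)$ in two ways.

First, $S_y\cap\{j\le|n|<j+1\}$ has Lebesgue measure at most $r(M^\perp+j+1)^C$. Summing against the Gaussian density gives $\gamma(S_y)\lesssim r(M^\perp)^C$.

Second, put $y_0=1+r(M^\perp+1)^C$. The set $S_y$ misses $[0,1]$ if $y>y_0$, and it misses $(y_0,\infty)$ otherwise. As $\gamma((1,\infty))<\gamma([0,1])$, we get $\gamma(S_y)\le1-\gamma((y_0,\infty))$.

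Consequently,
\begin{equation}\label{eq:onestep}
|Q_{0,1}f(a)-Q_{0,1}f(b)|\le Cr\wedge\big(1-c(r)\big),
\end{equation}
where $c(r)>0$ is non-increasing in $r$ and does not depend on the datum.

For \emph{arbitrary} $a',b'\in\cC^{-\eta}$, the difference $\Phi_{0,1}(a')-\Phi_{0,1}(b')$ is continuous and bounded by $2M^C$, by \eqref{eq:apriori}. With probability at least $1/2$, it is bounded by a fixed $r_0$. Applying \eqref{eq:onestep} on $[1,2]$ gives
\begin{equation}\label{eq:osc}
\operatorname{osc}Q_{0,2}f\le\big(1-c(r_0)/2\big)\operatorname{osc}f
\end{equation}
for every bounded measurable increasing $f$.

\emph{Step 3: decay in $L^1$.}
Let $\ell(a)=\langle a,1\rangle$ and $t\ge2$. The function $Q_{t-1,t}\ell$ is increasing, and it is bounded by \eqref{eq:apriori}. Write $Q_{0,t}\ell=Q_{0,1}Q_{1,t-1}Q_{t-1,t}\ell$. Iterating \eqref{eq:osc} and then using \eqref{eq:onestep}, we find
\[
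|Q_{0,t}\ell(a)-Q_{0,t}\ell(b)|\lesssim e^{-ct}r .
\]
Let $a^*=b+(a-b)^+$ and $h(t)=\Phi_{0,t}(a)-\Phi_{0,t}(b)$. Since $a^*\succeq a$ and $a^*\succeq b$,
\[
|h(t)|\le\big(\Phi_{0,t}(a^*)-\Phi_{0,t}(a)\big)+\big(\Phi_{0,t}(a^*)-\Phi_{0,t}(b)\big).
\]
The previous bound, applied to the pairs $(a^*,a)$ and $(a^*,b)$, gives $\E\|h(t)\|_{L^1}\lesssim e^{-ct}r$.

\emph{Step 4: decay in $L^2$.}
Let $\psi(t)=\E\|h(t)\|_{L^2}$. By Proposition~\ref{prop:stability} and the independence of the future flow from $\cF_t$,
\[
\sup_{t\le t'\le t+1}\psi(t')+\E\int_t^{t+1}\|h\|_{H^1}\lesssim\psi(t).
\]
By Nash's inequality, for every $\zeta>0$ and every integer $n\ge2$,
\[
\psi(n+1)\lesssim\int_n^{n+1}\psi\lesssim\E\int_n^{n+1}\big(\zeta\|h\|_{H^1}+\zeta^{-1}\|h\|_{L^1}\big)\lesssim\zeta\psi(n)+\zeta^{-1}e^{-cn}r .
\]
Choose $\zeta$ small and iterate, starting from $\psi(2)\lesssim r$.
\end{proof}

The next result says that an approximate solution stays close to the true one for all times.

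\begin{prop}\label{prop:shadow}
Let $T\in\N$. Let $\hat w$ be a process such that $\hat w(t)$ is $\cF_{t+1}$-measurable and
\[
\cL_B\hat w=F(\hat w,Z^\db)+f\qquad\text{on }(0,T]
\]
in the sense of Proposition~\ref{prop:stability}. Assume that $\hat w-w_\db\to0$ in $L^2$ as $t\to0$, and that $\|f(t)\|_{p;-1/4}\lesssim d\,\ut^{-2/3}$ for all $p$ and $t\le T$. Then
\[
\sup_{t\le T}\|\hat w(t)-w_\db(t)\|_{L^p(\Omega;L^2)}\lesssim_Td .
\]
If $R'=\mathrm{id}$, then $\sup_{t\le T}\E\|\hat w(t)-w_\db(t)\|_{L^2}\lesssim d$ with a constant independent of $T$.
\end{prop}

\begin{proof}
Since $\cC^{-1/4}\subset H^{-1/2}$, Minkowski's inequality shows that the $L^{4/3}_tH^{-1/2}$ norm of $f$ on each unit interval is $\lesssim d$ in $L^p(\Omega)$. The first claim follows by applying Proposition~\ref{prop:stability} on successive unit intervals.

For the second, let $w_0=w_\db$. For $n\ge1$, let $w_n$ be the exact solution on $[n,\infty)$ with $w_n(n)=\hat w(n)$. Proposition~\ref{prop:stability}, whose constant does not depend on the initial value, shows that
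\[
\sup_{[n,n+1]}\|\hat w-w_n\|_{L^2}+\sup_{[n+1,n+2]}\|w_{n+1}-w_n\|_{L^2}
\]
is $\lesssim d$ in $L^p(\Omega)$, uniformly in $n<T$. At time $n+2$, both $X+w_n$ and $X+w_{n+1}$ are $\cF_{n+2}$-measurable. Afterwards they evolve by $\Phi_{n+2,t}$, which is independent of $\cF_{n+2}$. Proposition~\ref{prop:contraction} gives
\[
\E\|w_{n+1}(t)-w_n(t)\|_{L^2}\lesssim e^{-c(t-n)}d\qquad(t\ge n+1).
\]
For $t\in[k,k+1]$, conclude from $\hat w-w_0=(\hat w-w_k)+\sum_{n<k}(w_{n+1}-w_n)$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $d=d_T(\da,\db)$ and $\mu=m-m'$. We may assume $d\le1$ and $\eta'<\theta$. Let $Z'$ be the model of the datum $(A,R,m')$. Then $F_\da=F(w_\da,Z')+3\mu u_\da$, and Lemma~\ref{lem:wick} gives
\begin{equation}\label{eq:Zclose}
\|Z'_k(t)-Z^\db_k(t)\|_{p;-\kappa}\lesssim d^\nu\qquad(0\le t\le T).
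\end{equation}
Define
\[
\hat w=P_B(\cdot,0)w_\db(0)+\cI_BF(w_\da,Z'),\qquad e=w_\da-\hat w .
\]
By Lemma~\ref{lem:schauder} and \eqref{eq:moments}, $\|\hat w(t)\|_{p;\eta}+\|e(t)\|_{p;\eta}\lesssim\ut^{-\eta}$. We claim that
\begin{equation}\label{eq:esmall}
\|e(z)\|_{L^p(\Omega)}\lesssim d^\nu\,\ut^{-C},\qquad z=(t,x)\in(0,T]\times\T,
\end{equation}
with a constant independent of $T$. To see this, decompose
\[
e=(P_A-P_B)(\cdot,0)w_\da(0)+P_B(\cdot,0)(X_\db-X_\da)(0)+(\cI_A-\cI_B)F_\da+3\cI_B(\mu u_\da).
\]

The second term is controlled by \eqref{eq:Zclose}. For the first and third, note that $(\Gamma_A-\Gamma_B)(z,\cdot)$ has $L^1$ norm at most $d$. Near time $s=t-\tau$ it is $\theta$-H\"older continuous, with norm $\lesssim(\tau\wedge1)^{-C}$. By interpolation, its restriction to time $s$ has $B^\eta_{1,1}$ norm $\lesssim d^\nu(\tau\wedge1)^{-C}$. This handles the first term. The same norm is also $\lesssim e^{-\tau/4}\tau^{-\eta/2}$. A geometric mean of the two bounds is $\lesssim d^\nu e^{-c\tau}(\tau\wedge1)^{-1/2}$, which handles the third term.

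For the last term, fix $n\ge1$. Let $\chi(s)\in[0,1]$ be $2^n$-Lipschitz, equal to $1$ on $[2^{1-n},t-2^{1-n}]$ and to $0$ outside $[2^{-n},t-2^{-n}]$. With $X_n$ as in \eqref{eq:Xn}, put
\[
\Psi(z')=\chi(s)\,\Gamma_B(z,z')\,(X_n+w_\da)(z'),\qquad z'=(s,y).
\]
By Lemmas~\ref{lem:schauder} and~\ref{lem:wick}, \eqref{eq:Xn} and \eqref{eq:moments}, $\cI_B(\mu u_\da)(z)$ differs from $\int\mu\Psi$ by at most $C2^{-n\nu}$ in $L^p(\Omega)$. By Theorem~\ref{thm:NA} and \eqref{eq:time}, $\Psi$ is $\eta$-H\"older continuous with values in $L^p(\Omega)$, with local norm $\lesssim2^{Cn}e^{-|t-s|/4}$. Hence \eqref{eq:cell} gives $\|\int\mu\Psi\|_{L^p(\Omega)}\lesssim2^{Cn}d^\eta$. Optimising over $n$ proves \eqref{eq:esmall}.

Interpolate \eqref{eq:esmall} with the bound in $\cC^\eta$, using $L^2\subset\cC^{-1}$. This gives
\[
\|e(t)\|_{p;\eta/2}\lesssim\ut^{-\eta}\wedge d^\nu\ut^{-C},
\]
which is $\lesssim d^{\nu}\ut^{-2\eta}$ for a smaller $\nu$. Now $\cL_B\hat w=F(\hat w,Z^\db)+f$ with $f=F(\hat w+e,Z')-F(\hat w,Z^\db)$. By \eqref{eq:product} and \eqref{eq:Zclose}, $\|f(t)\|_{p;-\kappa}\lesssim d^\nu\ut^{-4\eta}$. So Proposition~\ref{prop:shadow} applies.

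Write $u_\da-u_\db=(X_\da-X_\db)+e+(\hat w-w_\db)$, and interpolate the last term between $L^2$ and $\cC^\eta$. We obtain
\[
\|(u_\da-u_\db)(t)\|_{p;-\eta'}\lesssim_Td^\nu\ut^{-C}.
\]
If $R'=\mathrm{id}$ and $p=1$, the constant does not depend on $T$. By \eqref{eq:time}, the left-hand side is also $\lesssim t^\nu$ for $t\le1$. The weight $\ut^{-C}$ can therefore be removed by decreasing $\nu$, which proves \eqref{eq:gen2}.

Combining the resulting bound with \eqref{eq:time}, the time increments of $u_\da-u_\db$ are $\lesssim_Td^{\nu}|t-s|^{\nu}$ in $\|\cdot\|_{p;-\eta'}$. Kolmogorov's criterion gives \eqref{eq:gen1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:G}]
By Theorem~\ref{thm:NA}, the kernels $\Gamma_{A_n}$ are precompact for locally uniform convergence on $\{t>s\}$. The hypothesis identifies every limit as $\Gamma_A$. The Gaussian bound controls the regions where $t-s$ is small or large, so $\|(\Gamma_{A_n}-\Gamma_A)(z,\cdot)\|_{L^1}\to0$ uniformly on $[0,T]\times\T$. By \eqref{eq:K}, the same holds for $K_{\da_n}-\Gamma_A$.

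For fixed $r$, only finitely many $r$-cells meet $[0,T]\times\T$, so $[m_n-m]_T\to0$. Thus $d_T(\da_n,\da)\to0$, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By Lemma~\ref{lem:linear} it suffices to prove \eqref{eq:rate1}. We may assume $\delta>0$, since the case $\delta=0$ follows by mollifying the noise and using Lemma~\ref{lem:wick}, Proposition~\ref{prop:apriori} and Fatou's lemma. As $u_0\in L^\infty$, we may take $\eta\le1/20$. We use the notation of Section~\ref{sec:permodel}, and implicit constants contain a factor $(1+\|m\|_{L^\infty})^C$.

\emph{Step 1: changing the operator.}
Define
\[
v=P_{\bar A}(\cdot,0)\bar w(0)+\cI_{\bar A}F_\da,\qquad e=w_\da-v .
\]
Since $\bar A$ is constant, \eqref{eq:moments} gives
\begin{equation}\label{eq:v}
\|v(t)\|_{p;\eta}\lesssim\ut^{-\eta},\qquad\|v(t)\|_{p;1+\eta}\lesssim\ut^{-1/2-\eta}.
\end{equation}
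With $\mathcal J(t,s)=P_{A_\eps}(t,s)-P_{\bar A}(t,s)$, we have
\begin{align*}
e(t)={}&\mathcal J(t,0)\big(u_0-X_\da(0)\big)+P_{\bar A}(t,0)(\bar X-X_\da)(0)\\
&-\sum_{k=0}^3\binom3k\int_0^t\mathcal J(t,s)\big(Z^\da_kw_\da^{3-k}\big)(s)\,ds .
\end{align*}
By Lemma~\ref{lem:linear}, the second term is $\lesssim\varrho\,\ut^{-1/2-\eta}$ in $\|\cdot\|_{p;\eta}$. To the first term we apply Lemma~\ref{lem:operator} with $f=1$. To the integrals we apply it with $f=w_\da(s)^{3-k}$; this random choice is allowed because the lemma bounds an operator norm. Using \eqref{eq:moments}, we obtain
\begin{equation}\label{eq:e}
\|e(t)\|_{L^p(\Omega;L^2)}+\sum_{i=0}^2\|Z^\da_i(t)e(t)\|_{p;-\kappa}\lesssim\varrho\,\ut^{-1/2-\eta}.
\end{equation}

\emph{Step 2: changing the model.}
We absorb $Z^\da-\bar Z$ by a first order expansion, of the kind used in \cite{Hai14}. With $V_k$ as in Lemma~\ref{lem:V}, put
\[
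U=3v^2V_1+3vV_2+V_3,\qquad\hat w=v+U .
\]
By Lemma~\ref{lem:V} and \eqref{eq:v},
\begin{equation}\label{eq:U}
\|U(t)\|_{p;\eta}\lesssim\varrho\,\ut^{1/2-3\eta}.
\end{equation}
We have $\cL_{\bar A}v=F_\da$ and $\cL_{\bar A}V_k=Z^\da_k-\bar Z_k$. For $t>0$, both $v$ and $V_k$ are locally bounded in $\cC^{1+\eta}$, so the product rule holds by smooth approximation of these right-hand sides. It gives $\cL_{\bar A}\hat w=F(\hat w,\bar Z)+f_1+f_2+f_3$, where
\begin{align*}
f_1&=F(w_\da,Z^\da)-F(v,Z^\da)=-(w_\da^2+w_\da v+v^2)\,e-3(w_\da+v)\,Z^\da_1e-3Z^\da_2e,\\
f_2&=F(v,\bar Z)-F(v+U,\bar Z),\\
f_3&=(6vV_1+3V_2)(F_\da-v)-6V_1\nabla v\cdot\bar A^s\nabla v-\nabla v\cdot\bar A^s(12v\nabla V_1+6\nabla V_2).
\end{align*}
We bound $f_1$ using \eqref{eq:e}, $f_2$ using \eqref{eq:U}, and $f_3$ using Lemma~\ref{lem:V}, in each case together with \eqref{eq:product}, \eqref{eq:moments} and \eqref{eq:v}. In the last product of $f_3$, we measure $\nabla v$ in $\cC^\eta$ and $\nabla V_k$ in $\cC^{-\eta/2}$. The result is
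\[
\sum_{i=1}^3\|f_i(t)\|_{p;-\eta}\lesssim\varrho\,\ut^{-1/2-3\eta}\le\varrho\,\ut^{-2/3}.
\]

\emph{Step 3: conclusion.}
Almost surely, as $t\to0$, $\|v(t)\|_{L^\infty}=O(t^{-\eta})$ and $\|V_k(t)\|_{L^\infty}=O(t^{1/2})$. Also $v-\bar w=\cI_{\bar A}(F_\da-F(\bar w,\bar Z))\to0$ uniformly. Hence $\hat w-\bar w\to0$ uniformly. Moreover, $\hat w(t)$ is $\cF_{t+1}$-measurable, since $\delta\le1$.

Thus Proposition~\ref{prop:shadow} applies with $\db=(\bar A,\mathrm{id},\bar m)$. Since $w_\da-\bar w=e-U+(\hat w-\bar w)$, its two conclusions together with \eqref{eq:e} and \eqref{eq:U} prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Y=(X_\da-\bar X)(t)$ and $e_k(x)=e^{2\pi ik\cdot x}$. We first show that
\begin{equation}\label{eq:modes}
\E|\langle Y,e_k\rangle|^2\gtrsim\varrho^2
\end{equation}
for all $k\in\Z^2$ in a fixed open cone with $1\le|k|\le c/\varrho$. The left-hand side equals $\|\psi-\bar\psi\|_{L^2}^2$, where
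\[
\psi=\int K_\da(t,x;\cdot)\,e_k(x)\,dx,\qquad\bar\psi(s,y)=\mathbf 1_{s<t}\,e^{-\lambda_k(t-s)}e_k(y),\qquad\lambda_k=1+4\pi^2k\cdot\bar Ak .
\]

In the first case, the assumption provides a smooth periodic $\chi$ with $b=\int A\nabla\chi\neq0$. Fix $\vartheta\in C_c^\infty((0,1))$ with $\int\vartheta(s)e^{-s}ds=1$, and set
\[
\phi(s,y)=\vartheta\big(\lambda_k(t-s)\big)\,\chi(y/\eps)\,e_{-k}(y).
\]
As $\phi$ vanishes at time $t$, we have $\int\psi\,\cL_{A_\eps}\phi=\int\bar\psi\,\cL_{\bar A}\phi=0$. Therefore
\[
\int(\bar\psi-\psi)\,\cL_{A_\eps}\phi=\int\nabla\bar\psi\cdot(A_\eps-\bar A)\nabla\phi=\lambda_k^{-1}\big(2\pi i\,\eps^{-1}k\cdot b+O(|k|^2)\big).
\]
For $|k|\le1/\eps$ we have $\|\cL_{A_\eps}\phi\|_{L^2}\lesssim\eps^{-2}\lambda_k^{-1/2}$. The Cauchy--Schwarz inequality gives \eqref{eq:modes} for $|k\cdot b|>|k||b|/2$ and $|k|\le c/\eps$.

In the second case, $\psi(s,y)=\beta(s)e_k(y)$ with $|\beta'|\lesssim\delta^{-2}$. For $|k|\le c/\delta$, the time profile of $\bar\psi$ is at least $3/4$ on $(t-c\delta^2,t)$, and it vanishes after time $t$. So the two profiles differ by at least $1/4$ on an interval of length $c\delta^2$, which gives \eqref{eq:modes}.

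Let $\Pi$ be the projection onto frequencies $|k|\ge N$, and put $S=\sum_{N\le|k|\le c/\varrho}|k|^{-2\alpha}$. The moments of the norm of a Gaussian vector are comparable. For large $N\le c/(2\varrho)$, \eqref{eq:modes} and \eqref{eq:rate1} thus give
\[
\E\|u_\da(t)-\bar u(t)\|_{H^{-\alpha}}\ge\E\|\Pi Y\|_{H^{-\alpha}}-CN^{-\alpha}\varrho\ge\varrho\big(cS^{1/2}-CN^{-\alpha}\big).
\]
In the second case we used \eqref{eq:rate1} with $\eps\to0$, which is possible because $A_\eps$ does not depend on $\eps$. Since $S^{1/2}\gtrsim N^{1-\alpha}$, we can fix $N$ so large that the right-hand side is $\gtrsim\varrho S^{1/2}$. For small $\varrho$ this is $\gtrsim\omega_\alpha(\varrho)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:counter}]
In both cases $m$ is periodic with mean zero, so we only need to bound $\|m\|_{L^\infty}$. Write $z'=(t-\tau,y)$.

By \eqref{eq:K}, the region $|z-z'|\le\delta$ contributes $O(1)$ to $\sigma_\da(z)=\int K_\da(z,z')^2dz'$. Outside it, $K_\da$ may be replaced by $\Gamma_{A_\eps}$ at a cost $O(1)$. The region $\tau\le\delta^2$, $|z-z'|>\delta$ also contributes $O(1)$. Hence
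\[
\sigma_\da(z)=\int_{\tau>\delta^2}\Gamma_{A_\eps}(z,z')^2\,dz'+O(1).
\]
By Theorem~\ref{thm:GS}, on $\tau>(\eps\vee\delta)^2$ we may replace $\Gamma_{A_\eps}$ by $\Gamma_{\bar A}$, again at a cost $O(1)$. For a constant matrix $B$ and $\tau\le1$,
\begin{equation}\label{eq:const}
\int\Gamma_B(z,z')^2\,dy=\frac{\det(B^s)^{-1/2}}{8\pi\tau}+O(1).
\end{equation}
It follows that
\[
\sigma_\da(z)=\frac{|\log(\eps\vee\delta)|}{4\pi}\det(\bar A^s)^{-1/2}+\int_{\delta^2<\tau<\eps^2}\Gamma_{A_\eps}(z,z')^2\,dz'+O(1).
\]
By the Gaussian bound, the remaining integral is $\lesssim\log^+(\eps/\delta)$. This proves the first item.

Now let $A$ be $\beta$-H\"older continuous. Freezing the coefficient at $z$ gives
\[
|\Gamma_{A_\eps}(z,z')-\Gamma_{A_\eps(z)}(z,z')|\lesssim_A(\sqrt\tau/\eps)^\beta G_2(z-z')\qquad(\tau\le\eps^2),
\]
see \cite[Sec.~1.2]{HS23}. By \eqref{eq:const}, the remaining integral equals $\frac1{4\pi}\log^+(\eps/\delta)\,D(t/\eps^2,x/\eps)+O(1)$. So $\sigma_\da$ has the form \eqref{eq:HS}, and the counterterm in the second item differs from it by a uniformly bounded function.
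\end{proof}

\begin{thebibliography}{ZKO82}\small

\bibitem[Aro67]{Aro67} D.~G. Aronson. Bounds for the fundamental solution of a parabolic equation. \emph{Bull. Amer. Math. Soc.} 73 (1967).

\bibitem[BCD11]{BCD11} H.~Bahouri, J.-Y. Chemin and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem[BL88]{BL88} R.~N. Bhattacharya and O.~Lee. Asymptotics of a class of Markov processes which are not in general irreducible. \emph{Ann. Probab.} 16 (1988).

\bibitem[CS25]{CS25} N.~Clozeau and H.~Singh. Renormalisation of singular SPDEs with correlated coefficients. arXiv:2507.23737.

\bibitem[CX23]{CX23} Y.~Chen and W.~Xu. Periodic homogenisation for $P(\phi)_2$. arXiv:2311.16398.

\bibitem[CX24]{CX24} Y.~Chen and W.~Xu. Operator dependent para-controlled calculus, periodic homogenisation and singular PDEs. arXiv:2404.16320.

\bibitem[CY26]{CY26} H.~Chen and Y.~Yang. Wick renormalized parabolic stochastic quantization equations on rough metric measure spaces. arXiv:2605.05442.

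\bibitem[DD03]{DD03} G.~Da Prato and A.~Debussche. Strong solutions to the stochastic quantization equations. \emph{Ann. Probab.} 31 (2003).

\bibitem[GKO24]{GKO24} M.~Gubinelli, H.~Koch and T.~Oh. Paracontrolled approach to the three-dimensional stochastic nonlinear wave equation with quadratic nonlinearity. \emph{J. Eur. Math. Soc.} 26 (2024).

\bibitem[GS15]{GS15} J.~Geng and Z.~Shen. Uniform regularity estimates in parabolic homogenization. \emph{Indiana Univ. Math. J.} 64 (2015).

\bibitem[GS20]{GS20} J.~Geng and Z.~Shen. Asymptotic expansions of fundamental solutions in parabolic homogenization. \emph{Anal. PDE} 13 (2020). arXiv:1711.10638.

\bibitem[GT20]{GT20} B.~Gess and P.~Tsatsoulis. Synchronization by noise for the stochastic quantization equation in dimensions 2 and 3. \emph{Stoch. Dyn.} 20 (2020). arXiv:1910.07769.

\bibitem[Hai14]{Hai14} M.~Hairer. A theory of regularity structures. \emph{Invent. Math.} 198 (2014).

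\bibitem[HS23]{HS23} M.~Hairer and H.~Singh. Periodic space-time homogenisation of the $\phi^4_2$ equation. arXiv preprint, November 2023.

\bibitem[HS25]{HS25} M.~Hairer and H.~Singh. Homogenisation of singular SPDEs. arXiv preprint, 2025.

\bibitem[KT22]{KT22} F.~Kunick and P.~Tsatsoulis. Gradient-type estimates for the dynamic $\varphi^4_2$-model. arXiv preprint, 2022.

\bibitem[MW17]{MW17} J.-C. Mourrat and H.~Weber. Global well-posedness of the dynamic $\Phi^4$ model in the plane. \emph{Ann. Probab.} 45 (2017).

\bibitem[Nas58]{Nas58} J.~Nash. Continuity of solutions of parabolic and elliptic equations. \emph{Amer. J. Math.} 80 (1958).

\bibitem[Nel66]{Nel66} E.~Nelson. A quartic interaction in two dimensions. In \emph{Mathematical Theory of Elementary Particles}. MIT Press, 1966.

\bibitem[Sin25]{Sin25} H.~Singh. Canonical solutions to non-translation invariant singular SPDEs. \emph{Electron. J. Probab.} 30 (2025).

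\bibitem[TW18]{TW18} P.~Tsatsoulis and H.~Weber. Spectral gap for the stochastic quantization equation on the 2-dimensional torus. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018).

\bibitem[ZKO81]{ZKO81} V.~V. Zhikov, S.~M. Kozlov and O.~A. Oleinik. $G$-convergence of parabolic operators. \emph{Russian Math. Surveys} 36 (1981).

\bibitem[ZKO82]{ZKO82} V.~V. Zhikov, S.~M. Kozlov and O.~A. Oleinik. Averaging of parabolic operators. \emph{Trudy Moskov. Mat. Obshch.} 45 (1982).

\end{thebibliography}

\end{document}
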